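\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*), ref=(\arabic*), itemsep=0em}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Slip}{\mathrm{Slip}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\VPS}{\mathrm{VPS}(Q,H)}
\newcommand{\VPSsbl}{\mathrm{VPS}^{\mathrm{sbl}}(Q,H)}
\newcommand{\VPSgood}{\mathrm{VPS}^{\mathrm{good}}(Q,H)}
\newcommand{\VSP}{\mathrm{VSP}(Q,n)}

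\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{corollary}[lemma]{\bf Corollary}
\newtheorem{example}[lemma]{\bf Example}
\numberwithin{equation}{section}

\title{Singularities of the variety of polar simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the scheme $\VPSsbl$ of saturable ideals with Hilbert function $H=(1,n,n,\ldots)$ apolar to a full rank quadric $Q$. Jelisiejew, Ranestad and Schreyer showed that it is smooth for $n\leq 5$. We prove that it is normal if and only if $n\leq 6$, and that the same bound is sharp for being Cohen--Macaulay and for having rational singularities. For $n=6$ we determine all its singularities. We also answer their question on the compactification of polar simplices in the usual Hilbert scheme: it is smooth if and only if $n\leq 4$.
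\end{abstract}

\maketitle

\section{Introduction}

A decomposition $q=\ell_1^2+\ldots+\ell_n^2$ of a nondegenerate quadratic form in $n$ variables determines $n$ points $[\ell_i]\in\PP^{n-1}$, called a polar simplex of the quadric $Q=\{q=0\}$. The polar simplices form one orbit of $SO(q)$, of dimension $\binom n2$. The compactifications of this orbit are basic examples of varieties of sums of powers~\cite{RS,JRS} and of their analogues in border apolarity~\cite{BB}. This paper is about their singularities.

Let $S$ be the homogeneous coordinate ring of $\PP^{n-1}$ and let $q^\perp\subset S$ be the apolar ideal of $q$. Let $\Hilb^H$ be the multigraded Hilbert scheme~\cite{HS} of ideals $I\subset S$ such that $S/I$ has Hilbert function $H=(1,n,n,\ldots)$. Following~\cite{JRS}, we write $\VPS\subset\Hilb^H$ for the closed subscheme of ideals contained in $q^\perp$. The saturated ones form an open subscheme $\VPSgood$, whose scheme-theoretic closure is $\VPSsbl$. The points of the boundary $\VPSsbl\setminus\VPSgood$ are the \emph{unsaturated limit ideals}.

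By~\cite[Theorem~1.3]{JRS}, the scheme $\VPSsbl$ is smooth for $n\leq 5$. For $n\geq 6$ it has singular points in $\VPSgood$. We determine for which $n$ its singularities remain mild.

\begin{theorem}[Corollary~\ref{cor:six}, Theorem~\ref{thm:seven}]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $n\leq 6$,
\item $\VPSsbl$ is normal,
\item $\VPSsbl$ is Cohen--Macaulay,
\item $\VPSsbl$ has rational singularities,
\item $\VPSsbl$ is unibranch.
\end{enumerate}
For every $n\geq 7$ there is a limit $I$ of polar simplices, with $V(I)$ reduced, at which $\VPSsbl$ is neither unibranch nor $S_2$.
\end{theorem}

Thus normality fails well before the good locus becomes reducible, which happens at $n=14$ \cite[Corollary~1.5]{JRS}. It fails at ideals that define $n$ distinct points, so it is not caused by obstructed algebras. In the last normal case we have a complete list of singularities.

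\begin{theorem}[Corollary~\ref{cor:six}]\label{thm:introSix}
For $n=6$ the singular locus of $\VPSsbl$ is a disjoint union of three smooth closed subsets, of dimensions $4$, $8$ and $11$. Along them $\VPSsbl$ is locally the product of an affine space with the affine cone over, respectively,
\[
\mathbb{S}_{10}\subset\PP^{15},\qquad \Gr(2,5)\subset\PP^9,\qquad \PP^1\times\PP^2\subset\PP^5,
\]
where $\mathbb{S}_{10}$ is the spinor tenfold. The first subset lies in $\VPSgood$ and the other two lie in the boundary. In particular, $\VPSsbl$ is Gorenstein only for $n\leq 5$.
\end{theorem}

Next, let $\VSP$ be the closure of the polar simplices in $\Hilb_n(\PP^{n-1})$. It is smooth for $n\leq 3$ and singular for $n\geq 6$. The cases $n=4,5$ were left open in~\cite[Remark~4.4]{JRS}. The following example shows what to expect.

\begin{example}{\rm
For $n=5$, two suitable affine coordinates $x,y$ on a general polar simplex satisfy
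\[
f(x)=0,\qquad y=\eta\,\frac{f(x)-f(\mu)}{x-\mu},
\]
where $f$ is a monic quintic and $\eta,\mu$ are scalars. As $\eta\to0$, the five points move onto a line. The limit ideal remembers $\mu$. The Hilbert scheme sees $\mu$ only through $\eta,\eta\mu,\eta\mu^2$, which are coordinates on a quadric cone.}
\end{example}

\begin{theorem}[Theorem~\ref{thm:hilb}]\label{thm:introHilb}
The variety $\VSP$ is smooth if and only if $n\leq 4$. For $n=4$ it is isomorphic to $\VPSsbl$. For $n=5$ it has transversal $A_1$ singularities along the $8$-dimensional locus of subschemes of lines in the inverse quadric $Q^{-1}$, and is smooth elsewhere. Its blow-up along this locus is $\VPSsbl$, which is therefore a crepant resolution.
\end{theorem}

We do not decide for which $n\geq 6$ the variety $\VSP$ is normal.

\subsection{Consequences for the Slip component}
Let $\Slip^H\subset\Hilb^H$ be the closure of the locus of ideals of $n$ general points~\cite{BB}. For $n=4,5$ it is smooth at every ideal $I$ such that $S/I^{\sat}$ has Hilbert function $(1,n-2,n-1,n,\ldots)$, by~\cite[Proposition~4.1]{JRS}. The authors ask whether this holds for larger $n$. It never does.

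\begin{corollary}[\S\ref{ssec:slip}]\label{cor:slip}
For every $n\geq 6$, the variety $\Slip^H$ is singular at some ideal $I$ with $H_{S/I^{\sat}}=(1,n-2,n-1,n,\ldots)$. For every $n\geq 7$ it is neither normal nor Cohen--Macaulay.
\end{corollary}

\subsection{Earlier work}
Ranestad and Schreyer~\cite{RS} described the good locus for $n\leq6$ and found the cone over the spinor tenfold. Their global statements were corrected in~\cite{RScorr,JRS}; we use only their local results, which are not affected. Unsaturated limit ideals for $n\leq 5$ are classified in~\cite{JM,JRS}.

Degenerating to special ideals and studying affine charts around them is the method of~\cite[\S5]{RS} and~\cite[\S4]{JRS}. Viewing limits of polar simplices as spaces of commuting symmetric matrices is the approach of the theory of varieties of reductions~\cite{IM,LB}. The description of seven general points of the plane as eigenpoints of a quadratic map, used for $n=7$, can be found in~\cite[Theorem~5.1]{ASS}. Our contribution is a set of explicit charts along the boundary. They require no computer calculation.

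\subsection{Legend}
Section~\ref{sec:red} reduces the case $n\leq 6$ to two kinds of unsaturated limit ideals, and Section~\ref{sec:charts} gives coordinates around them. In Section~\ref{sec:six} we describe $\VPSsbl$ for $n\leq 6$ by explicit blow-ups. Section~\ref{sec:hilb} treats $\VSP$. In Section~\ref{sec:seven} we construct the non-normal points. They come from seven points on a conic, and the two branches reflect the fact that a projection of the conic to a line has degree two.

\subsection{Notation}
The field $k$ is algebraically closed of characteristic zero, and $n\geq2$. We view $q$ as a functional on $S_2$ and put $\langle a,b\rangle=q(ab)$ for $a,b\in S_1$. The space $V=S_1^*$ carries the inverse form, with isotropic quadric $Q^{-1}\subset\PP(V)=\PP^{n-1}$. A polar simplex is a set of $n$ pairwise orthogonal points outside $Q^{-1}$.

We write $X=X_n$ for the reduced closure of the polar simplices in $\Hilb^H$, and $Y=Y_n$ for $\VSP$. The image of $X$ under $I\mapsto(I_2,\ldots,I_d)$ is denoted $X_{\leq d}$, so $X=X_{\leq d}$ for large $d$.

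If $\Gamma$ is a polar simplex in a chart $z=1$, then restriction identifies $S_1$ with the algebra $\OO_\Gamma$, and $q$ induces a functional $\varphi$ on $\OO_\Gamma$ with $\varphi(ab)=\langle a,b\rangle$. For a ring $R$, we write $R[x]_{\leq d}$ for the polynomials of degree at most $d$. For a polynomial $P$, we write $P_i$ for its coefficients and $(P)$ for the ideal that they generate.

\section{Good points and fixed points}\label{sec:red}

We first collect what is known about the good locus.

\begin{proposition}[{\cite[Corollaries~5.12, 5.16]{RS}, \cite[Theorem~1.4, Corollary~1.5, Propositions~2.2, 3.2]{JRS}}]\label{prop:good}\
\begin{enumerate}
\item For $n\leq5$ the scheme $\VPSgood$ is smooth and irreducible, and for $n\leq3$ it equals $\VPSsbl$. For $n=6$ it is irreducible and covered by open subsets isomorphic to $\Aff^4\times\Cone(\mathbb{S}_{10})$.
\item The polar simplices form a smooth open subscheme of $\VPSgood$. They are exactly the points with $V(I)$ reduced.
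\item The map $X\to Y$ is an isomorphism over the locus of schemes that span $\PP^{n-1}$. The preimage of this locus is $X\cap\VPSgood$.
\end{enumerate}
\end{proposition}

It follows that $\VPSsbl=X$ for $n\leq6$. For every $n$, the two schemes agree on the open set where $V(I)$ is reduced. So we may work with $X$ throughout.

\begin{lemma}[adding a point]\label{lem:add}
For every $I'\in X_{n-1}$ there is $I\in X_n$ such that $X_n$ at $I$ is \'etale locally isomorphic to $X_{n-1}\times\Aff^{n-1}$ at $(I',0)$, and $V(I)$ is the union of $V(I')\subset\PP^{n-2}$ and a reduced point outside $\PP^{n-2}$. The same holds for $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset X_n\times(\PP^{n-1}\setminus Q^{-1})$ be the open part of the universal subscheme that is \'etale over $X_n$. It is reduced, and the pairs formed by a polar simplex and one of its points are dense in it. The group $O(q)$ acts transitively on $\PP^{n-1}\setminus Q^{-1}$. Hence $\mathcal C$ is \'etale locally the product of $\Aff^{n-1}$ and the fibre $\mathcal C_p$ over a point $[p]$. This fibre is therefore a reduced locally closed subscheme of $X_n$, in which the polar simplices containing $[p]$ are dense.

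Realize $X_{n-1}$ in the hyperplane $p^\perp$. The formula $I_d^\perp=(I'_d)^\perp\oplus kp^d$, for $d\geq1$, defines a closed embedding $X_{n-1}\to X_n$. Its image is the closure of the polar simplices containing $[p]$, and it lies in $\mathcal C_p$. Thus $\mathcal C_p\simeq X_{n-1}$. For $Y$, use the embedding $\Gamma'\mapsto\Gamma'\sqcup\{[p]\}$.
\end{proof}

Let $e_1,\ldots,e_n$ be a basis of $V$ with $\langle e_i,e_j\rangle=\delta_{i+j,n+1}$, and let $B\subset SO(q)$ be the group of upper triangular matrices. For $n\geq4$ put $m=n-4$, and denote the dual basis of $S_1$ by
\[
z,\ x,\ y_1,\ldots,y_m,\ x^*,\ z^*.
\]
Let $W$ be the span of the $y_i$. For $m=2$ we write $y_+,y_-$ for $y_1,y_2$.

By Borel's fixed point theorem, every nonempty closed $SO(q)$-stable subset of $X$ or $Y$ contains a $B$-fixed point. For the same reason, every $B$-fixed point of $Y$ is the image of one of $X$.

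\begin{lemma}\label{lem:borel}
Let $4\leq n\leq6$ and let $I\in X$ be $B$-fixed. Up to a reflection normalizing $B$, one of the following holds:
\begin{enumerate}
\item\label{it:one} $I$ is saturated;
\item\label{it:two} $I_2^\perp$ is spanned by $q$, $e_2^2$ and $e_1e_j$ for $j\leq n-2$;
\item\label{it:three} $n=6$, and $(S/I)_2$ and $(S/I)_3$ have the bases
\begin{equation}\label{eq:basesB}
z^2,\ zx,\ x^2,\ zy_+,\ xy_+,\ zz^*\qquad\text{and}\qquad z^3,\ z^2x,\ zx^2,\ x^3,\ z^2y_+,\ zxy_+.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
View $A=I_2^\perp\subset\mathrm{Sym}^2V$ as a space of self-adjoint operators on $V$, so that $q$ is the identity. For a polar simplex, $A$ consists of the operators that are diagonal in an orthogonal basis. By continuity, $A$ is a commutative algebra for every $I\in X$.

The connected group $B$ fixes the idempotents of $A$, and only scalars commute with $B$. So $A=kq\oplus A_0$ with $A_0$ a nilpotent ideal. The kernels of the powers of $A_0$ form a chain of $B$-stable subspaces. After possibly exchanging the two middle basis vectors, $A_0$ is thus strictly upper triangular. It then lies in the span of the $e_ie_j$ with $i+j\leq n$. These monomials have distinct weights, so $A_0$ is spanned by $n-1$ of them.

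Each such monomial with $i,j\geq2$ generates a $B$-module containing $e_2^2$. So if $e_2^2\notin A_0$, then $A_0=e_1\cdot e_1^\perp$. In this case $I_2$ is the space of quadrics through the apolar scheme $\Gamma_p$ of~\cite[\S1]{RS}, with $p=[e_1]$. These quadrics generate an ideal with Hilbert function $H$, namely that of $\Gamma_p$, so \ref{it:one} holds.

Suppose that $e_2^2$ is the only monomial in $A_0$ with $i,j\geq2$. Since $e_2^2$ and $e_1e_{n-1}$ generate a $B$-module of dimension $n$, we get \ref{it:two}.

Otherwise, up to a reflection, $A_0$ contains $e_2e_3$. It then contains the five monomials $e_1^2,e_1e_2,e_2^2,e_1e_3,e_2e_3$. Hence $n=6$ and these monomials span $A_0$, which gives the basis of $(S/I)_2$. The quadrics of $I_2$ generate every cubic monomial divisible by $y_-$, $x^*$, $z^*$ or $y_+^2$. So $I_3$ is given by a $B$-stable line in the $7$-dimensional space $(k[z,x,y_+]/(y_+^2))_3$. The only such line is spanned by $x^2y_+$, and \ref{it:three} follows.
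\end{proof}

\section{Charts around unsaturated limit ideals}\label{sec:charts}

Choose $n$ monomials in each degree $2\leq e\leq d$. The subset of $X_{\leq d}$ where they are bases of the spaces $(S/I)_e$ is open and affine. Its coordinate ring is generated by the \emph{structure constants}, that is, by the coefficients of the other monomials in these bases. We will repeatedly use that a domain of dimension $r$ generated by $r$ elements is a polynomial ring.

\subsection{The first chart}
Let $\cU\subset X_{\leq2}$ be the open set where
\[
z^2,\ zx,\ x^2,\ zy_1,\ldots,zy_m,\ zz^*
\]
is a basis of $(S/I)_2$. It contains the point of Lemma~\ref{lem:borel}\ref{it:two}. The first $n-1$ monomials form a basis of $q^\perp_2/I_2$. So, writing $z=1$, we have for $y\in W$ expansions
\[
xy=My+p_y(x),\qquad x^*=p^*(x)+y^*,
\]
where $M$ is an endomorphism of $W$, the polynomials $p_y,p^*$ have degree at most two, and $y^*\in W$.

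Let $N\subset SO(q)$ be the unipotent radical of the stabilizer of the span of $z$ and $x$. It has dimension $2m+1$ and preserves $\cU$. It acts on $W$ by $y\mapsto y+\ell(y)$, where $\ell$ is an arbitrary linear map to the span of $z,x$. The subgroup $\ell=0$ acts by
\begin{equation}\label{eq:centre}
x^*\mapsto x^*+\gamma z,\qquad z^*\mapsto z^*-\gamma x.
\end{equation}
The map $\ell$ changes $p_y$ by $x\ell(y)-\ell(My)$. Hence a unique element of $N$, depending regularly on the point of $\cU$, makes every $p_y$ constant and makes $p^*(0)=0$. These conditions define a slice $\Sigma$ with
\[
\cU\simeq N\times\Sigma.
\]
The slice is integral, and has dimension $5,7,10$ for $m=0,1,2$.

Let $K=k(\Sigma)$ and let $\OO$ be the $K$-algebra of functions on the polar simplex at the generic point of $\Sigma$. In the following proposition we write $W$ also for $W\otimes K\subset\OO$. There is $v\in W$ such that
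\begin{equation}\label{eq:xy}
xy=My+\langle v,y\rangle\qquad(y\in W).
\end{equation}

\begin{proposition}\label{prop:relations}
We have $\OO=K[x]_{\leq3}\oplus W$, and the sum is orthogonal. Let $y\circ y'$ be the component of $yy'$ in $W$. There is a quartic $F\in K[x]$ such that, in $\OO$,
\begin{gather}
F(x)=v,\label{eq:F}\\
yy'=y\circ y'+\Bigl\langle\frac{F(x)-F(M)}{x-M}\,y,\ y'\Bigr\rangle,\label{eq:yy}\\
x^*=F_4x^2+\tfrac12F_3x,\qquad z^*=F_4x^3+F_3x^2+F_2x+\tfrac12F_1.\label{eq:star}
\end{gather}
The operator $M$ is self-adjoint, the form $\langle y\circ y',y''\rangle$ is symmetric, and
\begin{equation}\label{eq:assoc}
(My)\circ y'-M(y\circ y')=\langle y,y'\rangle v-\langle v,y\rangle y',\qquad v\circ y=F(M)y.
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $\varphi$ is $K[x]_{\leq2}\oplus W$. By~\eqref{eq:xy} we have $x^jy\in M^jy+K[x]_{\leq j-1}$, so $\varphi(x^jy)=0$ for $j\leq3$. If $\varphi(x^3)$ were zero, then $x$ would be orthogonal to $\ker\varphi=1^\perp$, hence a constant. So $\varphi(x^3)\neq0$, and the decomposition follows.

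Let $F$ be the unique quartic with $F_4=1/\varphi(x^3)$ and $F(x)\in W$. For $y\in W$ we get $\varphi(F(x)y)=F_4\varphi(x^4y)=\langle v,y\rangle$, which proves~\eqref{eq:F}.

Write
\[
\frac{F(x)-F(t)}{x-t}=\sum_{j=0}^3b_j(x)t^j.
\]
Then $\varphi(x^ib_j)=\delta_{ij}$ for $0\leq i,j\leq3$. For $i\leq j$ this follows from the degree and leading coefficient of $b_j$. For $i>j$ it follows from $x^ib_j\in x^{i-j-1}v+K[x]_{\leq2}$. Since $\varphi(x^jyy')=\langle M^jy,y'\rangle$ for $j\leq3$, we obtain~\eqref{eq:yy}.

The polynomials on the right of~\eqref{eq:star} satisfy
\[
\sum_jb_j(x)t^j=z^*(x)+z^*(t)+t\,x^*(x)+x\,x^*(t).
\]
The left side is the tensor inverse to the bilinear form on $K[x]_{\leq3}$. So these polynomials span an isotropic plane in $W^\perp$ and are dual to $x,1$. Such a pair is unique up to~\eqref{eq:centre}, and $\gamma$ is fixed by $p^*(0)=0$. This proves~\eqref{eq:star}.

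Finally, $\langle My,y'\rangle=\varphi(xyy')$ and $\langle y\circ y',y''\rangle=\varphi(yy'y'')$. The identities~\eqref{eq:assoc} are the components in $W$ of $(xy)y'=x(yy')$ and $vy=F(x)y$.
\end{proof}

The coefficients of $M$, $v$, $\circ$ and $F$ are regular on $\Sigma$. For the first three this is clear. For $F$ it follows from the expansions of $x^*$ and of
\begin{equation}\label{eq:xstar}
xx^*=z^*-\tfrac12F_3x^2-F_2x-\tfrac12F_1,\qquad xz^*=v-\tfrac12F_1x-F_0.
\end{equation}
The next lemma gives the converse, in a form that also applies to the second chart.

\begin{lemma}\label{lem:lattice}
Let $R\subset K$ be a $k$-subalgebra containing the coefficients of $F$. Let $\Lambda\subset W\otimes K$ be an $R$-submodule containing $v$ and the $y_i$. Put
\[
E_2=R[x]_{\leq2}+Rz^*+\Lambda,\qquad E_d=R[x]_{\leq d}+\Lambda\quad(d\geq3).
\]
Assume that $x\Lambda\subset\Lambda+R$, $y_iy_j\in E_2$ and $y_i\Lambda\subset E_3$. Then the image of $S_d$ in $\OO$ lies in $E_d$ for all $d\geq2$.
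\end{lemma}

\begin{proof}
We have $x^j\Lambda\subset\Lambda+R[x]_{\leq j-1}$. In particular $x^*\Lambda$ and $z^*\Lambda$ lie in $E_2$. By~\eqref{eq:xstar}, for $j\geq1$ we have $x^jz^*\in\Lambda+R[x]_{\leq j}$ and $x^jx^*\in E_{j+1}$. Also $F_4x^3\in E_2$. Expand one factor of $z^*z^*$ and of $x^*z^*$ by~\eqref{eq:star}, and write $x^*x^*=(F_4x+\frac12F_3)(xx^*)$. The inclusions above show that these three products lie in $E_2$. Together with the assumptions, this gives $S_1S_1\subset E_2$ and $S_1E_d\subset E_{d+1}$.
\end{proof}

We now solve~\eqref{eq:assoc}. For $m=1$, write $y=y_1$, $M=\mu$ and $y\circ y=cy$, and identify $v$ with the scalar $\langle v,y\rangle$. Then $F(\mu)=cv$, so
\begin{equation}\label{eq:Fone}
F=(x-\mu)h+cv,\qquad \deg h=3.
\end{equation}

For $m=2$, put $v_\pm=\langle v,y_\pm\rangle$, so that $v=v_-y_++v_+y_-$, and write
\begin{gather*}
My_\pm=\mu y_\pm+\nu_\pm y_\mp,\qquad g=(x-\mu)^2-\nu_+\nu_-,\\
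y_+\circ y_+=c_1y_++c_0y_-,\qquad y_+\circ y_-=c_2y_++c_1y_-,\qquad y_-\circ y_-=c_3y_++c_2y_-.
\end{gather*}
Put $\kappa=c_0c_3-c_1c_2$. The first identity in~\eqref{eq:assoc}, for $y=y'=y_\pm$, gives
\[
v_+=\nu_-c_0-\nu_+c_2,\qquad v_-=\nu_+c_3-\nu_-c_1.
\]
So $\kappa,v_+,-v_-$ are the maximal minors of $\left(\begin{smallmatrix}c_0&c_1&\nu_+\\c_2&c_3&\nu_-\end{smallmatrix}\right)$, and
\begin{equation}\label{eq:syz}
c_0v_-+c_1v_+=\nu_+\kappa,\qquad c_2v_-+c_3v_+=\nu_-\kappa.
\end{equation}
The second identity now reads $F(M)=\kappa(M-\mu)+c_1v_-+c_2v_+$. The operator $M$ is not scalar: otherwise $v=0$ and $F(x)=0$, whereas $x$ takes six distinct values on a general polar simplex. Therefore
\begin{equation}\label{eq:Ftwo}
F=gh+\kappa(x-\mu)+c_1v_-+c_2v_+,\qquad\deg h=2,
\end{equation}
and~\eqref{eq:yy} becomes
\begin{equation}\label{eq:products}
\begin{aligned}
y_+^2&=c_1y_++c_0y_-+\nu_+h,\\
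y_+y_-&=c_2y_++c_1y_-+(x-\mu)h+\kappa,\\
y_-^2&=c_3y_++c_2y_-+\nu_-h.
\end{aligned}
\end{equation}

Let $X_\Sigma\subset X$ be the preimage of $\Sigma$, so that $N\times X_\Sigma$ is open in $X$. On the abstract direct sum $K[x]\oplus(W\otimes K)$ define the operator
\[
\xi(p+y)=xp+\langle v,y\rangle+My.
\]
It lifts multiplication by $x$ on $\OO$.

\begin{proposition}\label{prop:chartA}
For $m\leq2$ the slice $\Sigma$ is an affine space with coordinates
\[
F_i\quad(m=0),\qquad \mu,c,v,h_i\quad(m=1),\qquad \mu,\nu_\pm,c_i,h_i\quad(m=2).
\]
The variety $X_\Sigma$ is the closure of the graph of the rational maps from $\Sigma$ to Grassmannians given by the subspaces
\[
\cR_d=\operatorname{span}\{\xi^j(F-v):0\leq j\leq d-4\}\subset K[x]_{\leq d}\oplus(W\otimes K),\qquad d\geq4.
\]
\end{proposition}

\begin{proof}
The listed functions are regular on $\Sigma$, and their number is $\dim\Sigma$. Let $R$ be the ring they generate and let $\Lambda=W\otimes R$. The coefficient of $x^3$ in~\eqref{eq:yy} is $F_4\langle y,y'\rangle$, so Lemma~\ref{lem:lattice} applies. For $d=2$ it says that all structure constants lie in $R$. This proves the first claim.

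For $d\geq3$, the lemma shows that $S_d\otimes R\to\OO$ factors through a surjection of free modules $S_d\otimes R\to R[x]_{\leq d}\oplus\Lambda$. So $I_d$ is the preimage of the kernel of $K[x]_{\leq d}\oplus(W\otimes K)\to\OO$. Taking preimages is a closed embedding of Grassmannians over $\Sigma$. The kernel has dimension $d-3$, and it contains the independent elements $\xi^j(F-v)$. This proves the second claim.
\end{proof}

\subsection{The second chart}
Let $n=6$, and let $\cU'\subset X_{\leq3}$ be the open set where the monomials~\eqref{eq:basesB} are bases.

\begin{proposition}\label{prop:chartB}
Every point of $X$ lying over $\cU'$ has a neighbourhood isomorphic to an open subset of $N\times X_\Sigma$.
\end{proposition}

\begin{proof}
Put $\theta=1/\nu_+\in K$ and rescale:
\[
y_+'=y_+,\quad y_-'=\nu_+y_-,\quad \nu_-'=\nu_+\nu_-,\quad c_i'=\nu_+^{i-1}c_i,\quad h'=\nu_+h,
\]
\[
v_+'=v_+,\quad v_-'=\nu_+v_-,\quad\kappa'=\nu_+\kappa,\quad v'=\nu_+v,\quad F'=\nu_+F.
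\]
The primed quantities satisfy~\eqref{eq:F}, \eqref{eq:Ftwo}, \eqref{eq:products} and the formulas for $v_\pm$ and $\kappa$, with $\nu_+$ replaced by $1$. Moreover,
\begin{equation}\label{eq:primed}
\begin{gathered}
(x-\mu)y_+=y_-'+v_+,\qquad(x-\mu)y_-'=\nu_-'y_++v_-',\\
g\,y_+=v_+(x-\mu)+v_-',\qquad y_-=\theta y_-'.
\end{gathered}
\end{equation}
Let $R'=k[\theta,\mu,\nu_-',c_i',h_i']$, a polynomial ring in ten variables, and let $\Lambda=R'y_++R'y_-'$. These satisfy the assumptions of Lemma~\ref{lem:lattice}. Indeed, $F=\theta F'$ and $v=\theta v'$, and the only cubic term in a product $y_iy_j$ is $\theta h_2'x^3=F_4x^3$.

The group $N$ preserves $\cU'$, and we construct a slice. On $\cU'$, the expansion of $x^2y_+$ reads $gy_+=p(x)$, with $g$ a monic quadric and $\deg p\leq3$. Adding a linear form $\ell$ to $y_+$ adds $g\ell$ to $p$, so a unique $\ell$ gives $\deg p\leq1$. Then~\eqref{eq:primed} defines regular functions $\mu,\nu_-',v_+,v_-'$ and an element $y_-'$. Expand $y_-$ and $x^*$ in the basis $1,x,x^2,y_+,y_-'$ of $q_2^\perp/I_2$. The remaining parameters of $N$ are fixed by requiring that $y_-$ has no terms $1,x$ and that $x^*$ has no term $1$. Thus $\cU'\simeq N\times\Sigma'$, with $\Sigma'$ integral of dimension ten.

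The generic point of $\Sigma$ satisfies these conditions, so $k(\Sigma')=K$. The function $\theta$ is regular on $\Sigma'$, by the expansion of $y_-$. So are $c_0',c_1'$ and $h_i'$, by the expansion of $y_+^2$. Hence so are $c_2'=\nu_-'c_0'-v_+$ and $c_3'=v_-'+\nu_-'c_1'$. Conversely, by Lemma~\ref{lem:lattice} the structure constants in degrees two and three lie in $R'$. Therefore $\Sigma'=\operatorname{Spec}R'$.

As in Proposition~\ref{prop:chartA}, the preimage $X_{\Sigma'}$ of $\Sigma'$ is the closure of the graph of the $\cR_d$, now written in the basis $y_+,y_-'$. In this basis neither $\xi$ nor $F'-v'$ involves $\theta$. So $X_{\Sigma'}$ is a product, with the affine line of $\theta$ as a factor. Its open subset $\theta\neq0$ is the open subset $\nu_+\neq0$ of $X_\Sigma$. Translating $\theta$ gives the claim.
\end{proof}

\section{The scheme $\VPSsbl$ for $n\leq6$}\label{sec:six}

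We compute $X_\Sigma$ by resolving the maps $\cR_4,\cR_5,\ldots$ in turn. Suppose that $\cR_d$ has become a subbundle, and that $\cR_{d+1}$ is generated by $\cR_d$ and one section $r$. Then the closure of the graph of $\cR_{d+1}$ is the blow-up of the ideal of coefficients of $r$ modulo $\cR_d$.

The process stops near any point at which the fibre of $\cR_d$ has an element with nonzero component in $k[x]$. Indeed, take such an element $r$ whose polynomial component has maximal degree. The polynomial components of $\xi r,\xi^2r,\ldots$ have strictly increasing degrees, so all later $\cR_e$ are subbundles near that point.

\begin{proposition}\label{prop:blowups}
For $n=4,5$ the variety $X_\Sigma$ is smooth. For $n=6$ it is covered by open subsets of
\[
\Aff^{10},\qquad\Aff^3\times\Cone(\Gr(2,5)),\qquad\Aff^6\times\Cone(\PP^1\times\PP^2),
\]
and both kinds of singular points occur.
\end{proposition}

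\begin{proof}
On a chart of the first blow-up, let $\varepsilon$ be the generator of the exceptional ideal, and let a hat denote division by $\varepsilon$. So $\cR_4$ is spanned by $r_1=\hat F-\hat v$, and the process stops wherever $\hat F\neq0$.

For $n=4$, the variety $X_\Sigma$ is the blow-up of $\Aff^5$ at the origin.

For $n=5$, by~\eqref{eq:Fone} the first centre is given by $(h,v)$ and is smooth. Outside the chart $\varepsilon=v$ we have $\hat F\neq0$. This chart has coordinates $\mu,v$ and $\hat F_0,\ldots,\hat F_4$, and on it
\begin{equation}\label{eq:five}
r_1=\hat F-y,\qquad(\xi-\mu)r_1=(x-\mu)\hat F-v.
\end{equation}
The second centre is given by $(\hat F,v)$ and is again smooth. After blowing it up, every fibre of $\cR_5$ contains a nonzero polynomial, and the process stops.

Let $n=6$. We need three steps.

\emph{Step 1.} By~\eqref{eq:Ftwo}, the first centre is given by $(h,\kappa,v_+,v_-)$.

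The chart $\varepsilon=h_i$ is the product of an $\Aff^3$, with coordinates $\mu$ and $\hat h_j$ for $j\neq i$, and the spectrum of $k[\varepsilon,c_0,\ldots,c_3,\nu_\pm,\hat\kappa,\hat v_\pm]$. Up to sign, the ten generators of this ring are the maximal minors of
\[
\begin{pmatrix}\varepsilon&0&c_0&c_1&\nu_+\\0&1&c_2/\varepsilon&c_3/\varepsilon&\nu_-/\varepsilon\end{pmatrix}.
\]
The ring has dimension seven, so it is the coordinate ring of $\Cone(\Gr(2,5))$. The chart $\varepsilon=\kappa$ is an affine space, because~\eqref{eq:syz} eliminates $\nu_\pm$. On all these charts $\hat F\neq0$, so they are open in $X_\Sigma$.

By symmetry, it remains to treat the chart $\varepsilon=v_+$. Put $\rho=v_-/v_+$, so that $\hat v=\rho y_++y_-$. By~\eqref{eq:syz},
\[
c_1=\nu_+\hat\kappa-c_0\rho,\qquad c_3=\nu_-\hat\kappa-c_2\rho,
\]
and
\[
\hat F=g\hat h+\hat\kappa(x-\mu)+c_1\rho+c_2.
\]
So the chart is an affine space. We may use the coefficients of $\hat F$ as coordinates in place of $\hat h_i,\hat\kappa,c_2$, and $\delta=\nu_--\nu_+\rho^2$ in place of $\nu_-$. The coordinates are then
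\[
\hat F_0,\ldots,\hat F_4,\ \delta,\ c_0,\ \rho,\ \mu,\ \nu_+.
\]
Modulo $(\hat F)$ we have $\hat\kappa\equiv0$ and $c_2\equiv c_0\rho^2$, hence
\begin{equation}\label{eq:eps}
\varepsilon=\nu_-c_0-\nu_+c_2\equiv c_0\delta\mod(\hat F).
\end{equation}

\emph{Step 2.} Put $\lambda_\pm=\mu\pm\rho\nu_+$. Then
\[
M\hat v=\lambda_+\hat v+\delta y_+,\quad My_+=\lambda_-y_++\nu_+\hat v,\quad\langle v,\hat v\rangle=2\varepsilon\rho,\quad\langle v,y_+\rangle=\varepsilon.
\]
Hence
\[
(\xi-\lambda_+)r_1=(x-\lambda_+)\hat F-2\varepsilon\rho-\delta y_+.
\]
This section has no term $y_-$, while $r_1$ has the term $-y_-$. By~\eqref{eq:eps}, the second centre is thus given by $(\hat F,\delta)$, and it is smooth. Outside the chart of the blow-up where $\delta$ generates the exceptional ideal, the process stops.

On that chart, write $\hat F=\delta\tilde F$ and $\varepsilon=\delta\tilde\varepsilon$. The coordinates are $\tilde F_i,\delta,c_0,\rho,\mu,\nu_+$, and $\tilde\varepsilon\equiv c_0$ modulo $(\tilde F)$. The bundle $\cR_5$ is spanned by $r_1$ and
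\[
r_2=(x-\lambda_+)\tilde F-2\tilde\varepsilon\rho-y_+.
\]

\emph{Step 3.} The components of $r_1,r_2$ in $W$ form a basis of $W$, and
\[
(\xi-\lambda_-)r_2-\nu_+r_1=g\tilde F-\tilde\varepsilon\bigl(2\rho(x-\lambda_-)+\delta\bigr)
\]
is a polynomial. Its coefficients in degrees $2,\ldots,6$ generate $(\tilde F)$. So the third centre is given by
\[
(\tilde F_0,\ldots,\tilde F_4,\ c_0\rho,\ c_0\delta),
\]
and after this blow-up the process stops everywhere.

The chart of $c_0\rho$ is an affine space with coordinates $c_0,\rho,\delta/\rho,\tilde F_j/(c_0\rho),\mu,\nu_+$. The chart of $c_0\delta$ is similar. The chart of $\tilde F_i$ is the product of an $\Aff^6$, with coordinates $\mu,\nu_+$ and $\tilde F_j/\tilde F_i$ for $j\neq i$, and the spectrum of the ring generated by the entries of
\[
\begin{pmatrix}\tilde F_i&\rho&\delta\\c_0&c_0\rho/\tilde F_i&c_0\delta/\tilde F_i\end{pmatrix}.
\]
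This matrix has rank one and the ring has dimension four. So it is the coordinate ring of $\Cone(\PP^1\times\PP^2)$.
\end{proof}

\begin{corollary}\label{cor:six}
For $n\leq5$ the scheme $\VPSsbl$ is smooth. For $n=6$ its singularities are those listed in Theorem~\ref{thm:introSix}. It is then normal and Cohen--Macaulay with rational singularities, and it is not $\mathbb Q$-Gorenstein.
\end{corollary}

\begin{proof}
The good locus and the cases $n\leq3$ are covered by Proposition~\ref{prop:good}. Consider the boundary points of $X$ that have no neighbourhood isomorphic to an open subset of $N\times X_\Sigma$. They form a closed $O(q)$-stable set. By Lemma~\ref{lem:borel} and Proposition~\ref{prop:chartB}, this set has no $B$-fixed point, so it is empty. The list of singularities now follows from Proposition~\ref{prop:blowups}, as $\dim N=5$ for $n=6$.

The cone over a rational homogeneous variety, embedded by a complete linear system, is normal and Cohen--Macaulay with rational singularities~\cite{KR}. This applies to all three cones. The last one is not $\mathbb Q$-Gorenstein, because $\OO(-2,-3)$ is not proportional to $\OO(1,1)$ on $\PP^1\times\PP^2$.
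\end{proof}

\section{The variety $\VSP$ for $n=4,5$}\label{sec:hilb}

Let $Y'\subset Y$ be the open set of schemes $\Gamma$ in the chart $z=1$ such that $1,x,x^2,x^3$ and the $y_i$ form a basis of $\OO_\Gamma$. For $n=5$, let $Y''\subset Y$ be defined in the same way by the basis $1,x,\ldots,x^4$. Both sets are affine, with coordinate rings generated by the structure constants of $\OO_\Gamma$.

\begin{lemma}\label{lem:Yprime}
For $n=4,5$ the map $X\to Y$ is an isomorphism over $Y'$.
\end{lemma}

\begin{proof}
The expansions of $xy$ and $x^*$ that define $\Sigma$ hold at the generic point of $Y'$, so their coefficients are regular on $Y'$. Hence $Y'$ is the product of $N$ and a slice with function field $K$. On this slice $F_1,\ldots,F_4$ are regular by~\eqref{eq:star}, and for $n=5$ so are $\mu,v,c$ by~\eqref{eq:xy} and~\eqref{eq:yy}. The coefficients of $(F-v)/F_4$ are regular too, since they express $x^4$ in the basis. These functions generate the coordinate ring of the chart $\varepsilon=F_4$, which is open in $X_\Sigma$. So the inverse of $X\to Y$ is regular on $Y'$.
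\end{proof}

A point of $Y''$ is given by a monic quintic $f$ and by polynomials $a(x)$, $x^*(x)$, $z^*(x)$ of degree at most four, which express $y$, $x^*$, $z^*$. Put $\eta=a_4$, and let $\gamma$ be the constant term of $x^*(x)$.

\begin{lemma}\label{lem:Ysecond}
The coordinate ring of $Y''$ is
\[
k[f_0,\ldots,f_4,a_0,a_1,\gamma]\otimes k[\eta,\eta\mu,\eta\mu^2],
\]
where the ten functions $f_i,a_0,a_1,\gamma,\eta,\mu$ are algebraically independent. The singular points of $Y''$ are exactly its collinear schemes, and these lie on lines in $Q^{-1}$.
\end{lemma}

\begin{proof}
The scalar product of the points of $\Gamma$ with coordinates $x$ and $t$ is
\[
\Theta(x,t)=a(x)a(t)+z^*(x)+z^*(t)+t\,x^*(x)+x\,x^*(t).
\]
For a polar simplex it vanishes at all pairs of distinct roots of $f$. By interpolation, $\Theta$ is a Bezoutian:
\[
\Theta(x,t)=\frac{f(x)e(t)-e(x)f(t)}{x-t}
\]
for a unique polynomial $e$ of degree at most four. For $2\leq i,j\leq4$, the coefficient of $x^it^j$ on the left is $a_ia_j$. On the right it is $e_{i+j-4}$ plus a combination of the higher coefficients of $e$, with coefficients in $k[f]$. So the coefficients of $e$ and $\Theta$ lie in the $k[f]$-span of these products $a_ia_j$. The polynomials $x^*(x)$ and $z^*(x)$ are recovered linearly from $\Theta-a(x)a(t)$ and $\gamma$. Thus $k[Y'']$ is generated by $\gamma$ and the coefficients of $f$ and $a$.

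By~\eqref{eq:xy}, after adding a linear polynomial to $a$, the product $(x-\mu)a$ is constant modulo $f$. So up to linear terms $a=\eta(f(x)-f(\mu))/(x-\mu)$, that is,
\[
a_4=\eta,\qquad a_3=\eta(\mu+f_4),\qquad a_2=\eta(\mu^2+f_4\mu+f_3).
\]
This gives the stated generators, and $\dim Y''=10$ gives the independence.

The singular locus is $a_2=a_3=a_4=0$. There $\Theta=0$ and $a,x^*,z^*$ are linear, so $\Gamma$ lies on a line in $Q^{-1}$. Conversely, $a$ is linear whenever $\Gamma$ is collinear.
\end{proof}

\begin{theorem}\label{thm:hilb}
For $n\leq4$ the map $X\to Y$ is an isomorphism. For $n=5$ it is the blow-up of the singular locus of $Y$. This locus consists of all length five subschemes of lines in $Q^{-1}$, and $Y$ has transversal $A_1$ singularities along it. For every $n\geq5$ the variety $Y$ is singular.
\end{theorem}

\begin{proof}
For $n\leq3$ use Proposition~\ref{prop:good}. Let $n=4,5$, and let $I$ be a $B$-fixed point as in Lemma~\ref{lem:borel}\ref{it:two}. It lies over the origin of $\Sigma$, and $\Gamma=V(I)$ is supported at $[e_1]$. By Proposition~\ref{prop:relations}, the algebra $\OO_\Gamma$ is a quotient of $k[x,W]/(xW,W^2)$. So either $\Gamma\in Y'$, or $n=5$ and $\OO_\Gamma=k[x]/(x^5)$ with $y=0$.

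For $n=4$, the map $X\to Y$ is therefore an isomorphism over a neighbourhood of every $B$-fixed point, and hence everywhere.

For $n=5$, the translates of $Y'$, of $Y''$ and of the good locus cover $Y$. The first and the last are smooth and contain no collinear schemes. By Lemma~\ref{lem:Ysecond}, the variety $Y$ has transversal $A_1$ singularities along its collinear locus and is smooth elsewhere. The collinear locus is closed and has dimension $8$. It lies in the irreducible $8$-dimensional variety of length five subschemes of lines in $Q^{-1}$, so the two coincide.

Now consider a $B$-fixed $I$ with $\Gamma\notin Y'$ as above. Since $r_1$ vanishes on $\Gamma$, we have $\hat F=0$ at $I$. So $I$ lies over the chart of~\eqref{eq:five}. The nonzero polynomial in $\cR_5$ vanishes on $\Gamma$, so it has degree five. Hence $I$ lies in the chart of the second blow-up on which $\eta=\hat F_4$ generates the exceptional ideal. This chart has coordinates $\mu,\eta$ and the coefficients of $f=((x-\mu)\hat F-v)/\eta$.

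On the product of this chart with $N$, we may use $a_0,a_1,\gamma$ in place of the coordinates of $N$. The product is thus a chart of the blow-up of $Y''$ along $(\eta,\eta\mu,\eta\mu^2)$. So the equivariant birational map from $X$ to the blow-up of the singular locus of $Y$ is an open immersion near every $B$-fixed point. It is then regular and \'etale everywhere, hence an isomorphism.

The last statement follows from Lemma~\ref{lem:add}.
\end{proof}

Together with Corollary~\ref{cor:six}, this proves Theorem~\ref{thm:introHilb}.

\section{The scheme $\VPSsbl$ for $n\geq7$}\label{sec:seven}

Let $n=7$. Write points of $V$ as triples $(u,w,u^*)\in U\times k\times U^*$, where $\dim U=3$ and the scalar product of two triples is
\[
ww'+u^*(u')+u'^*(u).
\]
We use $u_i,w,u_i^*$ also for the corresponding coordinates. The proof has three parts. We express an open subset of $X$ in terms of seven points in $\PP(U)$, we examine what happens when the points lie on a conic, and we degenerate the conic to a double line.

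\subsection{Eigenpoints}
Suppose that seven vectors span $U$, and that a functional $\varphi$ on $k^7$ with nonzero weights kills all quadrics in the $u_i$. Let $w\in k^7$ satisfy $\varphi(wu_i)=0$ and $\varphi(w^2)=1$. By Witt's theorem, the functions $u_i,w$ are coordinates of a polar simplex. In particular, a general polar simplex projects to seven general points $\Gamma\subset\PP(U)$.

On such a polar simplex we have
\begin{equation}\label{eq:eigen}
wu=s(u)
\end{equation}
for a unique quadratic map $s\colon U\to U$. Denote the polarization of $s$ by $s(\cdot,\cdot)$, and put $L_u=s(u,\cdot)$. Adding a linear form $\ell(u)$ to $w$ adds $\ell(u)u$ to $s(u)$ and adds $2\ell(u)$ to $\tr L_u$. Let $\cS$ be the $15$-dimensional space of quadratic maps with $\tr L_u=0$ for all $u$. We identify it with the space of all quadratic maps modulo those of the form $\ell(u)u$, that is, with $H^0(T_{\PP(U)}(1))$.

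A general $\Gamma$ determines $\varphi$ up to a scalar, and $w$ up to a scalar and a linear form. So we obtain a $\GL(U)$-equivariant rational map
\[
\sigma\colon\Hilb_7(\PP(U))\dashrightarrow\PP(\cS).
\]
Let $H'=(1,3,6,7,7,\ldots)$. Let $\cG\subset\Hilb^{H'}\times\PP(\cS)$ be the closure of the set of pairs $(I_\Gamma,\sigma(\Gamma))$ with $\Gamma$ general.

\begin{proposition}\label{prop:chartC}
An open subset of $X_7$ is isomorphic to the product of $\Aff^6$ and a $\Gm$-torsor over $\cG$. If $I\in X_7$ lies over $(J,[s])\in\cG$, then $V(I)\simeq V(J)$.
\end{proposition}

\begin{proof}
Let $\cU''\subset X_{\leq2}$ be the open set where the $u_iu_j$ and $w^2$ form a basis of $(S/I)_2$. On it,~\eqref{eq:eigen} defines regular coefficients of $s$. Let $N'\simeq\Aff^6$ be the unipotent radical of the stabilizer of the span of the coordinates $u_i$. It preserves $\cU''$ and changes $w$ by an arbitrary linear form $\ell(u)$. Its centre acts by $u^*\mapsto u^*+\Omega(u,\cdot)$ with $\Omega$ skew-symmetric. Using $\ell$, we normalize $s\in\cS$.

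We first compute $u^*$ on a general polar simplex with this normalization. At each of its points, $L=L_u$ is traceless and $Lu=wu$. So the adjugate matrix of $w-L$ has image in $ku$, and we can write
\begin{equation}\label{eq:adj}
\operatorname{adj}(w-L)=L^2+wL+w^2-\tfrac12\tr L^2=u\otimes\beta
\end{equation}
for a unique $\beta\in U^*$. It satisfies $\beta L=w\beta$. We claim that for two distinct points
\begin{equation}\label{eq:trace}
\tr(L_uL_{u'})=ww'+\beta(u')+\beta'(u).
\end{equation}
By continuity in $s$ we may assume that $u,u'$ and $e=s(u,u')$ form a basis. As the traces vanish,
\[
L_ue=\alpha_1u+\alpha_2u'-we,\qquad L_{u'}e=\alpha_1'u+\alpha_2'u'-w'e.
\]
Applying~\eqref{eq:adj} to $u'$ gives $\beta(u')=\alpha_1$, and symmetrically $\beta'(u)=\alpha_2'$. The diagonal entries of $L_uL_{u'}$ in this basis are $\alpha_1$, $0$ and $\alpha_2'+ww'$. This proves~\eqref{eq:trace}.

Put $b=\beta-\frac12\tr(L_uL_{(\cdot)})\in U^*$. By~\eqref{eq:trace}, the seven vectors $(u,w,b)$ are pairwise orthogonal, and so are the seven vectors $(u,w,u^*)$. Let $d^{(i)}$ be the value of $u^*-b$ at the $i$-th point $u^{(i)}$. Then the matrix
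\[
D_{ij}=d^{(i)}(u^{(j)})+d^{(j)}(u^{(i)})
\]
is diagonal. The quadratic form $\sum D_{ii}r_i^2$ vanishes on the $4$-dimensional space of relations $\sum r_iu^{(i)}=0$. The points are general, so the $r_i^2$ are linearly independent on this space. Hence $D=0$. It follows that the $d^{(i)}$ satisfy all linear relations among the $u^{(i)}$, and that
\[
u^*=b+\Omega(u,\cdot)
\]
for a skew-symmetric form $\Omega$.

Let $R$ be the ring generated by the coefficients of $s$. Let $E_2$ be the $R$-span of the $u_iu_j$ and $w^2$. By~\eqref{eq:eigen} and~\eqref{eq:adj}, the products $u_ib_j$ lie in $E_2$. Comparing with the expansions of the $u_iu_j^*$ shows that $\Omega$ is regular. So $\cU''\simeq N'\times\Sigma''$, where the $15$-dimensional slice $\Sigma''$ is given by $s\in\cS$ and $\Omega=0$.

On $\Sigma''$ the products $u_iw$ and $u_iu_j^*$ lie in $E_2$. So do the $wu_j^*$, because $w\beta=\beta L$. For the products $u_i^*u_l^*$ we use that $A=(S/I)_2^*$ is a commutative algebra of operators, as in Lemma~\ref{lem:borel}. Let $a,a'$ belong to the basis of $A$ dual to the $u_iu_j$ and $w^2$. The entry $(u_j,u_i^*)$ of the equation $aa'=a'a$ gives
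\[
\sum_l\bigl(a(u_ju_l)\,a'(u_l^*u_i^*)-a'(u_ju_l)\,a(u_l^*u_i^*)\bigr)\in R.
\]
Given $a'$, there is an index $j$ with $a'(u_ju_l)=0$ for all $l$. Taking $a$ dual to $u_ju_l$, we get $a'(u_l^*u_i^*)\in R$. Thus all structure constants lie in $R$, and $\Sigma''\simeq\cS$.

Next, $u_iE_2\subset R[u]_3$ by~\eqref{eq:eigen}. The trace of~\eqref{eq:adj} shows that $w^2$ is an $R$-combination of the $u_iu_j$ and $u_iu_j^*$. So the image of $S_3$ lies in $\sum u_iE_2\subset R[u]_3$. By induction, the image of $S_d$ lies in $R[u]_d$ for all $d\geq3$.

As in Proposition~\ref{prop:chartA}, the preimage of $\Sigma''$ in $X$ is therefore the closure in $\cS\times\Hilb^{H'}$ of the set of pairs $(s,I_\Gamma)$ coming from general polar simplices. It is irreducible of dimension $15$. Its part $s\neq0$ is closed in the tautological $\Gm$-torsor over $\cG$, so it equals this torsor. Finally, $k[u]/J\to S/I$ is an isomorphism in degrees at least three, which gives $V(I)\simeq V(J)$.
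\end{proof}

\subsection{Seven points on a conic}
Let $\Gamma_0$ consist of seven general points on a smooth conic $C=\{\chi=0\}\subset\PP(U)$. Let $\Phi\subset\PP(\cS)$ be the fibre over $\Gamma_0$ of the closure of the graph of $\sigma$. We embed $\PP(U)$ in $\PP(\cS)$ by $p\mapsto\chi p$.

\begin{lemma}\label{lem:conic}
The fibre $\Phi$ lies in $\PP(U)$, has dimension one, and contains $C$.
\end{lemma}

\begin{proof}
Let $[s]\in\Phi$. By~\eqref{eq:eigen}, the cubics $u\wedge s(u)$ vanish on $\Gamma_0$, hence on $C$. So the section $s$ of $T_{\PP(U)}(1)$ equals $\chi p$ with $p\in H^0(T_{\PP(U)}(-1))=U$.

The graph is irreducible of dimension $14$, and the configurations on a smooth conic form an irreducible family of dimension $12$. Hence $\dim\Phi\leq1$.

Parametrize $C$ by $u=(1,\lambda,\lambda^2)$, so that $\Gamma_0$ is given by the roots $\lambda_1,\ldots,\lambda_7$ of a monic polynomial $P$. The functional
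\[
\psi(G)=\sum_iG(\lambda_i)/P'(\lambda_i)
\]
kills the polynomials of degree at most five. For $\lambda_0$ not a root of $P$, put
\[
w=\frac1{\lambda-\lambda_0},\qquad\varphi(G)=-P(\lambda_0)\,\psi\bigl((\lambda-\lambda_0)G\bigr).
\]
As $\psi(w)=-1/P(\lambda_0)$, we have $\varphi(u_iu_j)=\varphi(u_iw)=0$ and $\varphi(w^2)=1$. So these data come from a polar simplex $\Delta_0$.

Fix a complement $Z$ of $k\chi$ in $k[u]_2$. On $\Delta_0$ it maps onto $\ker\varphi\cap\ker\psi$, and $\psi(wu_i)=\lambda_0^{i-1}\psi(w)\neq0$. So for polar simplices near $\Delta_0$ we have $\ker\varphi=Z\oplus k\,wu_1$, and we can write
\[
\chi=\varepsilon\,wu_1+\zeta_0,\qquad wu_i=p_i\,wu_1+\zeta_i\qquad(\zeta_0,\zeta_i\in Z)
\]
with regular coefficients. At $\Delta_0$ we have $\varepsilon=0$, $\zeta_0=0$ and $p_i=\lambda_0^{i-1}$. The components of $s$ satisfy
\[
\varepsilon s_i=p_i(\chi-\zeta_0)+\varepsilon\zeta_i.
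\]
So $[s]$ tends to $\chi\cdot(1,\lambda_0,\lambda_0^2)$ as the polar simplex tends to $\Delta_0$. Thus $\Phi$ contains a dense subset of $C$.
\end{proof}

\subsection{Two branches}

\begin{proposition}\label{prop:branches}
There is a point $(J,[s])\in\cG$, with $V(J)$ reduced, at which $\cG$ is neither unibranch nor $S_2$.
\end{proposition}

\begin{proof}
Choose $o\in\PP(U)$ outside $\Phi$ and outside the lines through two points of $\Gamma_0$. Take coordinates $(z:x:y)$ on $\PP(U)$ with $o=(0:0:1)$. The scheme $\Gamma_0$ imposes independent conditions on cubics, and $\chi$ has a term $y^2$. So the following holds for $\Gamma=\Gamma_0$:
\begin{equation}\label{eq:span}
\text{for $d\geq3$, the monomials of degree at most one in $y$ span $H^0(\OO_\Gamma(d))$.}
\end{equation}
The image of $k[z,x]_5$ is a hyperplane in $H^0(\OO_{\Gamma_0}(5))$. By~\eqref{eq:span}, it does not contain $yz^4$ for a general choice of $z$. So in the chart $z=1$ we have $\Gamma_0=\{f(x)=0,\ y=a(x)\}$, with $f$ monic of degree seven and $\deg a=6$. After changing $y$, we may assume
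\[
a=x^6+a_5x^5+\ldots+a_2x^2.
\]

Let $\cB$ be a neighbourhood of $\Gamma_0$, in the $11$-dimensional affine space of such pairs $(f,a)$, on which~\eqref{eq:span} holds. For $t\neq0$, the schemes
\begin{equation}\label{eq:family}
\{f(x)=0,\ y=t\,a(x)+\alpha_0+\alpha_1x\}
\end{equation}
form an open subset $\Aff^2\times\Gm\times\cB$ of $\Hilb_7(\PP(U))$. The factors $\Aff^2$ and $\Gm$ act by coordinate changes. Let $\cG_0\subset\cB\times\PP(\cS)$ be the closure of the graph of $\sigma|_{\cB}$. By equivariance, $\cG_0$ is integral and birational over $\cB$, and its fibre over $\Gamma_0$ is $\Phi$.

\emph{A chart of $\Slip^{H'}$.} Let $\Slip^{H'}\subset\Hilb^{H'}$ be the closure of the ideals of seven general points. The ideals of~\eqref{eq:family}, truncated to degrees at least three, define a map to $\Slip^{H'}$. We claim that it extends to an open immersion
\[
\Aff^2\times\Aff^1\times\cB\to\Slip^{H'}.
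\]
To extend it over $t=0$, we may take $\alpha_0=\alpha_1=0$. Locally on $\cB$, choose a basis of $H^0(\OO_\Gamma(d))$ consisting of the $x^iz^{d-i}$ with $i\leq\min(d,6)$ and of monomials linear in $y$. For $d=5$ we add only $yz^4$, and for $d\geq6$ nothing is added. A monomial free of $y$ involves no basis element containing $y$. So the substitution $y\mapsto ty$ multiplies every nonzero structure constant by a nonnegative power of $t$, and the map extends.

The extension is birational, and its inverse is regular at every point of the image. Indeed, $t,\alpha_0,\alpha_1$ and the coefficients of $f$ are structure constants in degrees six and seven. In degree five, for $1\leq j\leq4$, the coefficient of $y$ in $x^jy$ is $a_{6-j}$ plus a polynomial in $f$ and the higher coefficients of $a$. This recovers $a$ and proves the claim.

Hence $\cG$ has an open subset $\Aff^2\times\cG_1$, where $\cG_1\subset\Aff^1\times\cB\times\PP(\cS)$ is the closure of the set of triples $(t,\Gamma,D_t\sigma(\Gamma))$, with $D_t=\operatorname{diag}(1,1,t)$.

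\emph{A finite map to $\cG_1$.} Decompose $s\in\cS$ into weight vectors:
\[
D_ts=t^{-2}\bigl(s^{(0)}+ts^{(1)}+t^2s^{(2)}+t^3s^{(3)}\bigr).
\]
For $s=\chi p$ with $p=(p_z,p_x,p_y)$, we have
\begin{equation}\label{eq:proj}
s^{(0)}=\chi(o)\,y^2\,(p_z,p_x,0).
\end{equation}
As $o\notin\Phi$, the component $s^{(0)}$ does not vanish on $\Phi$. After shrinking $\cB$, it does not vanish on $\cG_0$. We obtain a proper birational morphism
\[
\pi\colon\Aff^1\times\cG_0\to\cG_1,\qquad(t,\Gamma,[s])\mapsto\Bigl(t,\Gamma,\Bigl[\sum_jt^js^{(j)}\Bigr]\Bigr).
\]
On each fibre over $\Aff^1\times\cB$, it is a linear automorphism or a linear projection whose centre misses the fibre. So $\pi$ is finite.

The map $\pi$ is an isomorphism where $t\neq0$. It is also an isomorphism over the domain of definition of $\sigma|_{\cB}$, since there both sides are graphs of morphisms. So it is an isomorphism outside a subset of codimension at least two.

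Now take distinct points $p,p'\in C$ on a line through $o$. By Lemma~\ref{lem:conic}, the triples $(0,\Gamma_0,[\chi p])$ and $(0,\Gamma_0,[\chi p'])$ lie in $\Aff^1\times\cG_0$. By~\eqref{eq:proj}, they have the same image $\omega\in\cG_1$. The normalization of $\cG_1$ factors through $\pi$, so $\cG_1$ is not unibranch at $\omega$.

The stalk at $\omega$ of $\pi_*\OO_{\Aff^1\times\cG_0}$ is a finite birational extension of $\OO_{\cG_1,\omega}$. It is strictly larger, since it is not local, but the two rings agree at all primes of height at most one. An $S_2$ domain is the intersection of its localizations at such primes. So $\OO_{\cG_1,\omega}$ is not $S_2$.

The ideal $J$ at $\omega$ defines the seven distinct points $\{f(x)=y=0\}$.
\end{proof}

\begin{theorem}\label{thm:seven}
For every $n\geq7$ there is $I\in X_n$, with $V(I)$ reduced, at which $\VPSsbl$ is neither unibranch nor $S_2$.
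\end{theorem}

\begin{proof}
For $X_7$ this follows from Propositions~\ref{prop:chartC} and~\ref{prop:branches}. Both properties are unchanged by \'etale maps and by products with affine spaces, so Lemma~\ref{lem:add} gives the claim for all $X_n$ with $n\geq7$. Since $V(I)$ is reduced, $\VPSsbl$ coincides with $X_n$ near $I$.
\end{proof}

Each of the conditions (2)--(5) of Theorem~\ref{thm:main} implies that the scheme is unibranch or $S_2$. So Theorem~\ref{thm:seven} and Corollary~\ref{cor:six} complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:introSix}.

\subsection{Proof of Corollary~\ref{cor:slip}}\label{ssec:slip}
By~\cite[Proposition~3.8]{JRS}, the action map
\[
\GL_n\times(\VPS\cap\Slip^H)\to\Slip^H
\]
is smooth. So $\VPS\cap\Slip^H$ is reduced and the polar simplices are dense in it, that is, it equals $X$. Hence $\Slip^H$ is smooth, normal or Cohen--Macaulay at a point of $X$ exactly when $X$ is. The statement for $n\geq7$ follows from Theorem~\ref{thm:seven}.

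For $n=6$, take the origin of the chart $\varepsilon=h_2$ in Step~1 of Proposition~\ref{prop:blowups}. It lies on the vertex of the cone over $\Gr(2,5)$, so it is singular. There $\hat F=x^4$ and $\hat v=0$, and all coordinates of $\Sigma$ vanish. So $V(I)$ is the spectrum of $k[x,W]/(x^4,xW,W^2)$, embedded in the subspace $x^*=z^*=0$. Its Hilbert function is $(1,4,5,6,\ldots)$. Each application of Lemma~\ref{lem:add} keeps the point singular and raises this function by one in every positive degree. This gives the required ideal for all $n\geq6$.\qed

\end{document}
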